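\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sn}{s^{\lhd}}

\newtheorem{THM}{Theorem}[section]
\newtheorem{REM}{Remark}[section]
\newtheorem{LEM}{Lemma}[section]

\begin{document}

\title{Normal Subgroup Growth of Subgroups of Finite Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group has {\em polynomial normal subgroup growth\/} if the number of its normal subgroups of index at most $n$ is bounded by a fixed power of $n$. Lubotzky and Segal asked whether this property passes to subgroups of finite index. We prove that it does. More generally, the normal subgroup growth of any group and that of a subgroup of finite index bound each other polynomially. The proof is based on mixing a finite quotient with its conjugates.
\end{abstract}

\section{Introduction}
\label{intro}

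The number $\sn_n(\Gamma)$ of normal subgroups of index at most $n$ in a group $\Gamma$ measures how many finite quotients $\Gamma$ has, and for suitable $\Gamma$ it counts highly symmetric objects such as regular maps (see Lubotzky \& Segal~\cite{ls} for the general theory). For a finitely generated group it is at most $n^{O(\log n)}$, and non-abelian free groups attain this rate (see Lubotzky~\cite{lub} and Mann~\cite{mann}). Slower rates occur among metabelian groups (see Segal~\cite{seg}) and arithmetic groups (see Larsen \& Lubotzky~\cite{ll}).

It is less clear what happens when $\Gamma$ is replaced by a subgroup $\Delta$ of finite index. Normal subgroups of $\Gamma$ can be intersected with $\Delta$, and little information is lost in doing so. A normal subgroup of $\Delta$, however, need not be normal in $\Gamma$, and very many of them may share the same core. Lubotzky \& Segal~\cite[Problem 4(a)]{ls} asked whether polynomial normal subgroup growth of $\Gamma$ nevertheless forces that of $\Delta$ (see also \cite[Problem 1]{bsp}).

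The closest earlier work concerns the opposite end of the scale. Barnea \& Schlage-Puchta~\cite{bsp}, extending work of M\"uller \& Schlage-Puchta and of Gerdau, showed that growth of type $n^{\log n}$ passes from $\Delta$ to $\Gamma$ when, for instance, $\Delta$ is a generalized Golod--Shafarevich pro-$p$ group, and they asked whether it always does. Hanany \& Lubotzky~\cite{hl} proved this when $\Delta$ maps onto a non-abelian free group. They also asked whether normal and characteristic subgroup growth have the same type in finitely generated groups with finite outer automorphism group. These arguments find one large elementary abelian section and count subgroups in it. As pointed out in \cite{bsp}, such counts are too crude for slower rates of growth.

Here we solve the problem of Lubotzky and Segal. We show that
\begin{equation}
\label{main}
\sn_n(\Delta)\;\leq\;\big(n\,\sn_{n^c}(\Gamma)\big)^{c}\qquad (n\geq 2)
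\end{equation}
for every group $\Gamma$ and every subgroup $\Delta$ of finite index, where $c$ depends only on the index. It follows that polynomial normal subgroup growth is a commensurability invariant, and so is every sufficiently regular superpolynomial growth type. For the latter types we also answer the question of Hanany and Lubotzky affirmatively.

Our starting point is the mixing technique of Breda D'Azevedo, Jones \& Schulte~\cite{bjs}. A chiral polytope is given by a subgroup which is normal in a subgroup of index $2$ of a Coxeter group, but not in the Coxeter group itself. Mixing the polytope with its mirror image restores normality, and in the totally chiral case the mix is a direct product (see also \cite{bjns}). We make this idea quantitative and extend it to any number of conjugates. Apart from elementary group theory, the proofs are self-contained.

Section~\ref{groups} fixes the notation. In Section~\ref{mixes} we bound the number of submodules of a direct sum, and in Section~\ref{slopes} we measure how nearly independent the conjugates of a submodule are. Sections~\ref{modules} and \ref{subgroups} establish the finite form of (\ref{main}), first for modules and then for groups. Section~\ref{growth} draws the conclusions for infinite groups.

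\section{Groups and modules}
\label{groups}

All logarithms are to base $2$. Let $H$ be any group. By an {\em $H$-group\/} we mean a finite group $Q$ on which $H$ acts by automorphisms, in such a way that every inner automorphism of $Q$ is induced by an element of $H$. Invariant subgroups of $Q$ are then normal. An {\em $H$-module\/} is an abelian $H$-group, written additively; in particular, all modules are finite. An {\em $H$-section\/} of $Q$ is a quotient $P/P'$ of invariant subgroups $P'\leq P$, and is again an $H$-group. We write $Z(Q)$ for the centre of $Q$, and $Q^{ab}$ for its abelianization.

Let $s_H(Q)$ be the number of invariant subgroups of $Q$, and put
\[ \lambda_H(Q):=\log\big(|Q|\,s_H(Q)\big). \]
Neither $s_H$ nor $\lambda_H$ increases on passing to a section.

If $N$ and $N'$ are invariant subgroups of $Q$, then $Q/(N\cap N')$ embeds in $Q/N\times Q/N'$. Following \cite{bjs}, we call it the {\em mix\/} of $Q/N$ and $Q/N'$. The {\em trace\/} of $N$ on a section $P/P'$ is $(N\cap P)P'/P'$. Our first lemma, a form of Goursat's lemma, says how far $N$ is determined by its traces on the factors of a series.

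\begin{LEM}
\label{glue}
Let $Q=Q_1\geq\ldots\geq Q_{t+1}=1$ be invariant subgroups of an $H$-group, and let $T_i$ be an invariant subgroup of $F_i:=Q_i/Q_{i+1}$ for each $i$. Then the number of invariant subgroups of $Q$ with traces $T_1,\ldots,T_t$ is at most
\[ \prod_{i<j}|\Hom_H(T_i,Z(F_j/T_j))| . \]
Equality holds if $t=2$ and $Q$ is the direct sum of the modules $F_1$ and $F_2$.
\end{LEM}

\noindent\textbf{Proof}.
For an invariant subgroup with the given traces, and for $i\leq j$, let $N_{i,j}$ be its trace on $Q_i/Q_{j+1}$. Then $N_{i,i}=T_i$, and $N_{1,t}$ is the subgroup itself. It suffices to show for $i<j$ that, once $N_{i,j-1}$ and $N_{i+1,j}$ are known, there are at most $|\Hom_H(T_i,Z(F_j/T_j))|$ possibilities for $N_{i,j}$.

We work in $Q_i/Q_{j+1}$ modulo $T_j$, and put $E:=F_j/T_j$. Let $N$ and $N'$ be the images of two possibilities. They are normal subgroups meeting $E$ trivially, so they centralize $E$, and $NE=N'E$. For each $x\in N$ there is thus a unique $f(x)\in E$ with $xf(x)\in N'$, and $f(x)$ lies in $Z(E)$. The map $f$ is an $H$-homomorphism, and for fixed $N$ it determines $N'$. Since $N$ and $N'$ have the same intersection with the image of $Q_{i+1}$, the map $f$ is trivial on this intersection, and so factors through $T_i$. This proves the bound.

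In the case of a direct sum, each $f\in\Hom_H(T_1,F_2/T_2)$ gives its own submodule $\{(x,y)\in T_1\oplus F_2 \mid f(x)=y+T_2\}$ with traces $T_1,T_2$.
\hfill $\square$

\section{Counting mixes}
\label{mixes}

Throughout this section the group $H$ is fixed and is omitted from the notation. For a module $X$, let $a_n(X)$ be the number of submodules of index $n$, and let $\langle x\rangle$ be the submodule generated by $x\in X$. The index of a submodule is the product of the indices of its traces. Hence Lemma~\ref{glue} shows that
\begin{equation}
\label{split}
a_n(E)\leq a_n(E/Y\oplus Y)
\end{equation}
for every module $E$ and submodule $Y$. Counting incidences between elements and submodules, we also obtain
\begin{equation}
\label{incid}
\sum_{x\in X}a_n(X/\langle x\rangle)=\frac{|X|}{n}\,a_n(X).
\end{equation}

Every mix of a quotient of $X$ with a quotient of $Y$ gives a submodule of $X\oplus Y$. The next lemma says that these submodules are only polynomially more numerous than those of $X$ and $Y$.

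\begin{LEM}
\label{core}
For all modules $X$ and $Y$,
\[ s(X\oplus Y)\leq \big(|X|\,|Y|\big)^{5}\,\big(s(X)\,s(Y)\big)^{4}. \]
\end{LEM}

\noindent\textbf{Proof}.
Fix $n$, and define
\[ \begin{array}{c}
\displaystyle g(X,Y):=\sum_{ij=n}a_i(X)a_j(Y),\\[.22in]
\displaystyle p(X,Y):=\sum_{ij=n}i\,a_i(X)a_j(Y),\qquad
q(X,Y):=\sum_{ij=n}j\,a_i(X)a_j(Y).
\end{array} \]
We write just $g,p,q$ when the arguments are $X,Y$. None of these numbers increases when $X$ or $Y$ is replaced by a quotient. By (\ref{incid}),
\begin{equation}
\label{aver}
\sum_{x\in X}p(X/\langle x\rangle,Y)=|X|\,g,\qquad
\sum_{y\in Y}q(X,Y/\langle y\rangle)=|Y|\,g .
\end{equation}
The Cauchy--Schwarz inequality gives $g^2\leq pq/n$. As $g$ is an integer, also $g\leq (pq/n)^2$. We prove by induction on $|X||Y|$ that
\begin{equation}
\label{claim}
a_n(X\oplus Y)\leq K\,(pq/n)^2,\quad\mbox{ where }\; K:=(|X||Y|)^3 .
\end{equation}
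If $X$ or $Y$ is zero, then the left side is $g$, and (\ref{claim}) holds. So suppose that both are non-zero.

At most $g$ submodules of index $n$ in $X\oplus Y$ are contained in $X$ or in $Y$. Let $N$ be any other submodule of index $n$, and let $\alpha$ and $\beta$ be the proportions of its elements lying in $X$ and in $Y$. Then $\alpha,\beta\leq 1/2$. Moreover $\alpha\beta\leq 1/|N|$, since $N$ contains $(N\cap X)\oplus(N\cap Y)$. The proportion of elements $(x,y)$ of $N$ with $x\neq 0$ and $y\neq 0$ is therefore
\[ 1-\alpha-\beta+1/|N|\;\geq\;(1-\alpha)(1-\beta)\;\geq\; 1/4 . \]
Since $|N|=|X||Y|/n$, it follows that
\begin{equation}
\label{count}
\big(a_n(X\oplus Y)-g\big)\,\frac{|X||Y|}{4n}\;\leq\;\sum_{x\neq 0,\;y\neq 0}a_n(E_{x,y}),
\end{equation}
where $E_{x,y}:=(X\oplus Y)/\langle(x,y)\rangle$.

The quotient of $E_{x,y}$ by the image of $Y$ is $X/\langle x\rangle$. Hence (\ref{split}) gives $a_n(E_{x,y})\leq a_n(X/\langle x\rangle\oplus Y)$, and by symmetry $a_n(E_{x,y})\leq a_n(X\oplus Y/\langle y\rangle)$. For non-zero $x$ and $y$ the inductive hypothesis applies to both direct sums, with a constant of at most $K/8$ in place of $K$. Taking the geometric mean of the two bounds, we find that
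\begin{eqnarray*}
a_n(E_{x,y}) &\leq& \frac{K}{8n^2}\;
p(X/\langle x\rangle,Y)\,q(X/\langle x\rangle,Y)\,
p(X,Y/\langle y\rangle)\,q(X,Y/\langle y\rangle)\\
&\leq& \frac{K\,pq}{8n^2}\;p(X/\langle x\rangle,Y)\,q(X,Y/\langle y\rangle).
\end{eqnarray*}
Now substitute this in (\ref{count}) and use (\ref{aver}). The result is
\[ a_n(X\oplus Y)\;\leq\; g+\frac{K}{2}\cdot\frac{pq}{n}\cdot g^2
\;\leq\;\Big(1+\frac{K}{2}\Big)\Big(\frac{pq}{n}\Big)^2, \]
which implies (\ref{claim}).

Finally, $p,q\leq ng$, and only indices $n\leq |X||Y|$ occur. Thus (\ref{claim}) gives $a_n(X\oplus Y)\leq (|X||Y|)^5g^4$. The sum of the numbers $g$ over all $n$ is $s(X)s(Y)$, so summing over $n$ completes the proof.
\hfill $\square$
\medskip

We shall use Lemma~\ref{core} in the following form.

\begin{LEM}
\label{ext}
Let $E$, $X$ and $Y$ be modules.\\
{\rm (a)} If $Y\leq E$, then $\lambda(E)\leq 6\,(\lambda(E/Y)+\lambda(Y))$.\\
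{\rm (b)} If $E$ has a series of submodules with $m$ factors $F$, each satisfying $\lambda(F)\leq\mu$, then $\lambda(E)\leq 12m^4\mu$.\\
{\rm (c)} $\log|\Hom(X,Y)|\leq 6\,(\lambda(X)+\lambda(Y))$.
\end{LEM}

\noindent\textbf{Proof}.
Part (a) combines (\ref{split}) with Lemma~\ref{core}. By (a) and induction on $j$, a series with at most $2^j$ factors gives $\lambda(E)\leq 12^j\mu$, and (b) follows on taking $j=\lceil\log m\rceil$. For (c), note that a homomorphism is determined by its graph, which is a submodule of $X\oplus Y$.
\hfill $\square$

\begin{REM}
The form of Lemma~\ref{core} was suggested by a geometric analogue. Over an algebraically closed field, rescaling $Y$ acts on the variety of submodules of $X\oplus Y$, and localization at the fixed points leads to polynomials vanishing to high order on a hypercube, as in Sauermann \& Wigderson~\cite{sw}. The proof above does not use this.
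\end{REM}

\section{Chirality and slopes}
\label{slopes}

From now on $H$ is a normal subgroup of finite index $m$ in a group $G$, with coset representatives $g_1=1,g_2,\ldots,g_m$. Suppose that $G$ acts on $Q$ so that $Q$ is an $H$-group. If $N\leq Q$ is $H$-invariant, then its {\em conjugates\/} $g_1N,\ldots,g_mN$ (its images under the action) are $H$-invariant and are permuted by $G$. Their intersection $N_G$ and their product $N^G$ are $G$-invariant, and $Q/N_G$ is the mix of $Q/N$ with its conjugates.

When $m=2$, the group $N^G/N_G$ is the direct product of $N/N_G$, the chirality group of \cite{bjns,bjs}, and its conjugate. Such a splitting is very useful for counting. Indeed, if a $G$-module is the direct sum of the conjugates of an $H$-submodule $Z$, then each $H$-submodule $U$ of $Z$ can be recovered from the $G$-submodule $U^G$, as $U=Z\cap U^G$. When $m>2$ the conjugates can be dependent in complicated ways. We therefore need a scale running from total chirality to invariance, and an approximate version of this recovery at each point of the scale.

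Let $Y$ be a $G$-module and $Z$ an $H$-submodule. For any additive subgroup $V$ of $Y$, not necessarily a submodule, define
\[ w_Z(V):=\sum_{i=1}^{m}\log|V\cap g_iZ| . \]
We regard $w_Z(V)/\log|V|$ as the slope of $V$. For real numbers $a$ and $b$, we call $Z$ {\em $a$-sparse\/} in $Y$ if
\[ w_Z(V)\leq a\log|V| \quad\mbox{ for all additive subgroups } V, \]
and {\em $b$-dense\/} in $Y$ if
\[ w_Z(Y)-w_Z(V)\geq b\log|Y:V| \quad\mbox{ for all additive subgroups } V. \]
Every $Z$ is $m$-sparse. If $Z^G=Y$, then $Z$ is $1$-sparse precisely when $Y$ is the direct sum of the conjugates of $Z$.

Both properties pass from $Z\leq Y$ to the direct powers $Z^n\leq Y^n$. To see this, consider a second pair $Z'\leq Y'$ and an additive subgroup $V$ of $Y\oplus Y'$. Put $V_1:=V\cap Y$, and let $V_2$ be the projection of $V$ to $Y'$. Then
\[ |V|=|V_1||V_2|,\qquad w_{Z\oplus Z'}(V)\leq w_Z(V_1)+w_{Z'}(V_2), \]
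with equality when $V=Y\oplus Y'$. So each property is preserved by direct sums.

The next lemma is one step of a Harder--Narasimhan filtration (see \cite{hn}).

\begin{LEM}
\label{hnstep}
Let $U$ be an $H$-submodule of a $G$-module $A$, and let $b$ be a real number. Then $A$ has a $G$-submodule $B$ such that $U\cap B$ is $b$-dense in $B$ and $(U+B)/B$ is $b$-sparse in $A/B$.
\end{LEM}

\noindent\textbf{Proof}.
For additive subgroups $V$ of $A$ put $f(V):=w_U(V)-b\log|V|$. Since $(V+V')\cap g_iU$ contains $(V\cap g_iU)+(V'\cap g_iU)$, we have
\[ f(V+V')+f(V\cap V')\geq f(V)+f(V'). \]
Hence the subgroups maximizing $f$ are closed under sums, and there is a unique largest one, $B$. As $f(gV)=f(V)$ for all $g\in G$, this is a $G$-submodule. For $V\leq B$ we have $w_{U\cap B}(V)=w_U(V)$, and for $V\geq B$ the modular law gives $w_{(U+B)/B}(V/B)=w_U(V)-w_U(B)$. In each case the required inequality is $f(V)\leq f(B)$.
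\hfill $\square$
\medskip

To convert information about slopes into information about $s_H$, we count submodules by means of random matrices. The identity we need is of the kind familiar from the Cohen--Lenstra heuristics (see Friedman \& Washington~\cite{fw}). Let $X$ be an $H$-module, and let $R$ be a finite quotient ring of $\mathbb{Z}H$ through which the action factors. An $n\times n$ matrix $r$ over $R$ acts on the columns $X^n$ as an additive endomorphism, which preserves $U^n$ for each submodule $U$. Write $\ker_X r$ for its kernel.

Choose $r$ uniformly at random. If the entries of $x\in X^n$ generate the submodule $U$, then $rx$ is uniformly distributed on $U^n$, so $rx=0$ with probability $|U|^{-n}$. Hence the expectation of $|\ker_X r|$ is the sum, over all submodules $U$, of the probability that $n$ random elements of $U$ generate $U$. Each of these probabilities tends to $1$ as $n\to\infty$. We have proved the following.

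\begin{LEM}
\label{moment}
With this notation, $s_H(X)=\lim_{n\to\infty}\mathbb{E}\,|\ker_X r|$.
\end{LEM}

We can now show that there is little room between a dense submodule and a sparse one.

\begin{LEM}
\label{narrow}
Let $U\leq Z$ be $H$-submodules of a $G$-module $Y$, and let $0<\varepsilon\leq 1$. If $Z$ is $a$-sparse and $U$ is $(a-\varepsilon)$-dense in $Y$, then
\[ s_H(Z/U)\leq s_H(Y)^{\varepsilon}. \]
\end{LEM}

\noindent\textbf{Proof}.
Let $R$ be the image of $\mathbb{Z}H$ in the ring of additive endomorphisms of $Y$, and let $r$ be an $n\times n$ matrix over $R$. Let $K$ and $I$ be its kernel and image on $Y^n$, so that $|K|=|Y^n:I|$. Put $Z_i:=(g_iZ)^n$, $U_i:=(g_iU)^n$ and
\[ L_i:=\{z\in Z_i\mid rz\in U_i\}. \]
Then $U_i\leq L_i$, and restricting $r$ to $L_i$ shows that $|L_i|\leq|K\cap Z_i|\,|I\cap U_i|$. Since $Z^n$ is $a$-sparse and $U^n$ is $(a-\varepsilon)$-dense in $Y^n$,
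\begin{eqnarray*}
\sum_{i=1}^m\log|L_i:U_i| &\leq& w_{Z^n}(K)-\big(w_{U^n}(Y^n)-w_{U^n}(I)\big)\\
&\leq& a\log|K|-(a-\varepsilon)\log|Y^n:I| \;=\;\varepsilon\log|K| .
\end{eqnarray*}
All terms on the left are non-negative, and $L_1/U_1=\ker_{Z/U}r$. Thus $|\ker_{Z/U}r|\leq|\ker_Y r|^{\varepsilon}$ for every $r$. By Jensen's inequality,
\[ \mathbb{E}\,|\ker_{Z/U}r|\leq\big(\mathbb{E}\,|\ker_Y r|\big)^{\varepsilon}. \]
Now let $n\to\infty$ and apply Lemma~\ref{moment} to both sides.
\hfill $\square$

\section{Invariant submodules}
\label{modules}

It is known that chain conditions pass from the fixed elements of a modular lattice under a finite group to the whole lattice (see Fisher~\cite{fis}, and compare Formanek \& Jategaonkar~\cite{fj}). Our first theorem is a counting version of this principle. We prove it by induction along the scale of slopes, beginning at the totally chiral end.

\begin{THM}
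\label{modthm}
There is a constant $c_1=c_1(m)\geq 1$ such that $\lambda_H(M)\leq c_1\lambda_G(M)$ for every $G$-module $M$.
\end{THM}

\noindent\textbf{Proof}.
Put $\sigma:=\lambda_G(M)$. For real $a$, let $d(a)$ be the largest value of $\lambda_H(Y)$ over all $G$-sections $Y$ of $M$ which contain an $a$-sparse $H$-submodule $Z$ with $Z^G=Y$. The zero section always qualifies. Taking $Z=Y=M$ shows that $d(m)=\lambda_H(M)$. On the other hand, $Z^G=Y$ implies $w_Z(Y)=m\log|Z|\geq\log|Y|$, so $d(a)=0$ when $a<1$.

Let $\ell:=4000m^4$ and $\varepsilon:=1/\ell$. We show that
\begin{equation}
\label{step}
d(a)\leq \ell\,\big(d(a-\varepsilon)+\sigma\big)\qquad(1\leq a\leq m).
\end{equation}
At most $\ell m$ applications of (\ref{step}) then give the theorem, with $c_1=(\ell+1)^{\ell m}$.

Choose $Y$ and $Z$ attaining $d(a)$, and put
\[ \eta:=\varepsilon\, d(a)+d(a-\varepsilon)+\sigma . \]
Let $U$ be any $H$-submodule of $Z$, and let $A:=U^G$. We first claim that $U$ is close to $Z\cap A$, in the sense that
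\begin{equation}
\label{close}
\lambda_H\big((Z\cap A)/U\big)\leq 6\eta .
\end{equation}
Let $B\leq A$ be given by Lemma~\ref{hnstep} with $b=a-\varepsilon$. The submodule $(U+B)/B$ is $(a-\varepsilon)$-sparse in $A/B$, and its conjugates generate $A/B$. Hence
\[ \lambda_H(A/B)\leq d(a-\varepsilon). \]
In $B$, the submodule $U\cap B$ is $(a-\varepsilon)$-dense, while $Z\cap B$ is $a$-sparse because $Z$ is $a$-sparse in $Y$. By Lemma~\ref{narrow},
\[ \lambda_H\big((Z\cap B)/(U\cap B)\big)\leq\varepsilon\log s_H(B)+\log|M|\leq\varepsilon\, d(a)+\sigma . \]
Now $(Z\cap A)/U$ has the submodule $((Z\cap B)+U)/U\cong(Z\cap B)/(U\cap B)$. The corresponding quotient is an image of $(Z\cap A)/(Z\cap B)$, which embeds in $A/B$. So (\ref{close}) follows from Lemma~\ref{ext}(a).

Next fix a $G$-submodule $A$ of $Y$, put $P:=Z\cap A$, and let $\mathcal{F}$ be the set of $H$-submodules $U$ of $Z$ with $U^G=A$. We count the pairs $(U,U')$ of members of $\mathcal{F}$ by mixing $P/U$ with $P/U'$. There are at most $s_H(Z)$ possibilities for $U\cap U'$. The mix $P/(U\cap U')$ embeds in $P/U\oplus P/U'$, so it has at most $2^{72\eta}$ submodules, by (\ref{close}) and Lemma~\ref{ext}(a). Once $U\cap U'$ is given, there are thus at most $2^{72\eta}$ possibilities for each of $U$ and $U'$. Hence
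\[ |\mathcal{F}|^2\leq s_H(Z)\,2^{144\eta}. \]
Taking square roots and summing over $A$, we obtain
\[ s_H(Z)\leq s_G(M)\,s_H(Z)^{1/2}\,2^{72\eta}. \]
Therefore $\lambda_H(Z)\leq 2\sigma+144\eta\leq 146\eta$.

Finally, $Y=g_1Z+\ldots+g_mZ$ has a series of $H$-submodules whose $m$ factors are quotients of the modules $g_iZ$. Since $H$ is normal in $G$, we have $\lambda_H(g_iZ)=\lambda_H(Z)$. By Lemma~\ref{ext}(b),
\[ d(a)=\lambda_H(Y)\leq 12m^4\cdot 146\,\eta\leq\frac{\ell}{2}\,\eta
=\frac{1}{2}\,d(a)+\frac{\ell}{2}\,\big(d(a-\varepsilon)+\sigma\big). \]
This rearranges to (\ref{step}).
\hfill $\square$

\section{Invariant subgroups}
\label{subgroups}

To extend Theorem~\ref{modthm} to non-abelian groups we insert, between $N_G$ and $N^G$, the subgroups obtained by mixing only some of the conjugates of $N$. Apart from abelian sections, $N$ then appears as a direct factor, just as it does when $m=2$. We begin by counting direct factors.

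\begin{LEM}
\label{factors}
An $H$-group $F$ has at most $|F|\cdot|\Hom_H(F^{ab},Z(F))|$ decompositions $F=T\times S$ with $T$ and $S$ invariant.
\end{LEM}

\noindent\textbf{Proof}.
A decomposition is determined by its projection $\pi$ onto $T$. This preserves $Z(F)$, and so induces a projection $\overline{\pi}$ of $\overline{F}:=F/Z(F)=\overline{T}\times\overline{S}$. Let $\pi'$ be the projection of a second decomposition. For $x\in T$ and $y\in S$,
\[ [\pi'(x),y]=[\pi'(x),\pi'(y)]=\pi'([x,y])=1 . \]
So $\pi'(T)$ lies in the centralizer $TZ(F)$ of $S$, and similarly $\pi'(S)\leq SZ(F)$. It follows that the induced projections of $\overline{F}$ commute with each other.

Write $\overline{F}$ as a direct product of as many non-trivial factors as possible, each preserved by all the induced projections. There are at most $\log|F|$ factors. On each of them $\overline{\pi}$ is the identity or is trivial, since otherwise its image and kernel would decompose that factor further. Hence there are at most $|F|$ possibilities for $\overline{\pi}$. If $\pi'$ and $\pi$ induce the same projection, then $x\mapsto\pi(x)^{-1}\pi'(x)$ is an $H$-homomorphism from $F$ to $Z(F)$, which together with $\pi$ determines $\pi'$.
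\hfill $\square$

\begin{THM}
\label{grthm}
There is a constant $c_2=c_2(m)$ with the following property. If $G$ acts on a finite group $Q$, and every inner automorphism of $Q$ is induced by an element of $H$, then $\lambda_H(Q)\leq c_2\lambda_G(Q)$.
\end{THM}

\noindent\textbf{Proof}.
Put $\sigma:=\lambda_G(Q)$. Call an $H$-module {\em small\/} if it is isomorphic to an $H$-section of an abelian $G$-section of $Q$. By Theorem~\ref{modthm} and Lemma~\ref{ext}(c), small modules $X$ and $Y$ satisfy
\begin{equation}
\label{small}
\lambda_H(X)\leq c_1\sigma,\qquad \log|\Hom_H(X,Y)|\leq 12c_1\sigma .
\end{equation}

Let $N$ be an $H$-invariant subgroup of $Q$. For $I\subseteq\{1,\ldots,m\}$ let $N_I$ be the intersection of the conjugates $g_iN$ with $i\in I$, where $N_\emptyset:=Q$. Let $P_j$ be the product of all $N_I$ with $|I|=j$, and let $P_{m+1}:=1$. Then
\[ Q=P_0\geq P_1\geq\ldots\geq P_m\geq P_{m+1}=1 \]
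is a $G$-invariant series, with $P_1=N^G$ and $P_m=N_G$. Insert the subgroups $C_j$ defined by $C_j/P_{j+1}=Z(P_j/P_{j+1})$, for $j=0,\ldots,m$. This gives a $G$-invariant series with $t:=2m+2$ factors.

We claim that the trace of $N$ on $P_j/C_j$ is a direct factor with an $H$-invariant complement. In $P:=P_j/P_{j+1}$, let $T$ be the trace of $N$, and let $S$ be the product of the images of those $N_I$ with $|I|=j$ and $1\notin I$. Since $N_I\leq N$ when $1\in I$, we have $P=TS$. Since
\[ [N,N_I]\leq N\cap N_I=N_{I\cup\{1\}}\leq P_{j+1}\qquad(|I|=j,\;1\notin I), \]
the subgroups $T$ and $S$ centralize each other. Hence $TZ(P)\cap SZ(P)$ centralizes both $S$ and $T$, and so equals $Z(P)$. Thus $P/Z(P)$ is the direct product of the images of $T$ and $S$, as claimed.

We now count the possibilities for $N$. There are at most $2^{t\sigma}$ choices for the series. Let $F_1,\ldots,F_t$ be its factors, and $T_1,\ldots,T_t$ the traces of $N$. For each $i$, either $F_i$ is abelian, or $F_i=T_i\times S_i$ with $S_i$ invariant under $H$. The modules $F_i^{ab}$ and $Z(F_i)$ are small. So in either case there are at most $2^{13c_1\sigma}$ choices for $T_i$, by (\ref{small}) and Lemma~\ref{factors}.

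The modules $T_i^{ab}$ and $Z(F_i/T_i)$ are also small. In the first case they are sections of $F_i$, and in the second they embed in $F_i^{ab}$ and $Z(F_i)$ respectively. By Lemma~\ref{glue} and (\ref{small}), at most $2^{6t^2c_1\sigma}$ subgroups $N$ have given traces on a given series. Altogether,
\[ \lambda_H(Q)\leq\big(1+t+13tc_1+6t^2c_1\big)\,\sigma , \]
which proves the theorem.
\hfill $\square$

\section{Normal subgroup growth}
\label{growth}

We now turn to arbitrary groups, which need not be finitely generated. Everything in this section also holds, with the same proofs, for profinite groups and their open subgroups. If $G$ acts on a group $L$, we write $s_n^G(L)$ for the number of $G$-invariant subgroups of index at most $n$ in $L$.

\begin{LEM}
\label{down}
Let $G$ act on a group $L$, and suppose that a normal subgroup $H$ of index $m$ in $G$ induces exactly the inner automorphisms of $L$. Then
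\[ \sn_n(L)\leq\big(n^m\,s^G_{n^m}(L)\big)^{c_2+1}. \]
\end{LEM}

\noindent\textbf{Proof}.
If $N$ is normal of index at most $n$ in $L$, then the mix $Q:=L/N_G$ of $L/N$ with its conjugates has order at most $n^m$. There are at most $s^G_{n^m}(L)$ possibilities for $N_G$. For each of them $s_G(Q)\leq s^G_{n^m}(L)$, so by Theorem~\ref{grthm} there are at most $(n^m s^G_{n^m}(L))^{c_2}$ possibilities for $N/N_G$.
\hfill $\square$
\medskip

For example, let $G$ be the automorphism group of a directly regular polytope, possibly infinite, and let $L=H$ be its rotation subgroup. Lemma~\ref{down} then says that the number of chiral quotients with at most $2n$ flags is polynomially bounded in terms of $n$ and the number of directly regular quotients with at most $2n^2$ flags. Here the quotients are not required to be polytopes.

The comparison in the other direction is much easier (compare \cite{bsp}).

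\begin{LEM}
\label{up}
Let $L$ be a normal subgroup of index at most $m$ in a group $\Lambda$, which acts on $L$ by conjugation. Then $\sn_n(\Lambda)\leq(2m)^m\,s_n^{\Lambda}(L)^2$.
\end{LEM}

\noindent\textbf{Proof}.
Let $N$ be normal of index at most $n$ in $\Lambda$. There are at most $s_n^{\Lambda}(L)$ possibilities for $K:=N\cap L$, and at most $2^m$ for $T:=NL/L$. Given these, Lemma~\ref{glue} applied to $\Lambda/K\geq L/K\geq 1$ leaves at most $|\Hom_\Lambda(T,Z(L/K))|$ possibilities for $N$. The image of such a homomorphism is one of at most $s_n^{\Lambda}(L)$ invariant subgroups of $L/K$. Since $|T|\leq m$, at most $m^m$ homomorphisms have a given image.
\hfill $\square$

\begin{THM}
\label{mainthm}
For each $k$ there is an integer $c=c(k)$ such that, whenever $\Delta$ is a subgroup of index $k$ in a group $\Gamma$,
\[ \sn_n(\Delta)\leq\big(n\,\sn_{n^c}(\Gamma)\big)^c
\quad\mbox{ and }\quad
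\sn_n(\Gamma)\leq c\,\sn_{cn}(\Delta)^2
\qquad(n\geq 2). \]
In particular, $\Delta$ has polynomial normal subgroup growth if and only if $\Gamma$ does.
\end{THM}

\noindent\textbf{Proof}.
Let $L$ be the core of $\Delta$ in $\Gamma$, of index $m\leq k!$. Apply Lemma~\ref{up} with $\Lambda=\Delta$, and then Lemma~\ref{down} with $G=\Gamma$ and $H=L$. This gives
\[ \sn_n(\Delta)\leq(2m)^m\,\sn_n(L)^2\leq(2m)^m\big(n^m\,\sn_{mn^m}(\Gamma)\big)^{2c_2+2}. \]
Lemma~\ref{up} with $\Lambda=\Gamma$ gives $\sn_n(\Gamma)\leq(2m)^m\,\sn_{mn}(\Delta)^2$. Both assertions follow when $c$ is large enough in terms of $k$.
\hfill $\square$
\medskip

The factor $n$ in the first inequality cannot be omitted. For instance, let $\Delta$ be the additive group of $\mathbb{Z}_3[i]$, where $\mathbb{Z}_3$ denotes the $3$-adic integers and $i^2=-1$, and let $\Gamma:=\Delta\rtimes\langle i\rangle$. An open normal subgroup of $\Gamma$ either contains $\Delta$ or is an ideal $3^j\mathbb{Z}_3[i]$, so $\sn_n(\Gamma)=O(\log n)$. On the other hand, $\Delta\cong\mathbb{Z}_3^2$ has at least $3^j$ subgroups of index $3^j$.

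Recall from \cite{ls} that a sequence $s_n$ has {\em growth type\/} $f$ if there are constants $\alpha,\beta>0$ such that $s_n\leq f(n)^\alpha$ for all large $n$ and $s_n\geq f(n)^\beta$ for infinitely many $n$. Theorem~\ref{mainthm} shows that if $\Gamma$ has normal subgroup growth of type exactly $n$, then so does $\Delta$. Thus the answer to Lubotzky and Segal is also affirmative when ``polynomial" is understood in this stricter sense.

For faster growth the comparison is symmetric. Call a non-decreasing function $f$ {\em admissible\/} if
\[ \log f(n)/\log n\to\infty \quad\mbox{ and }\quad \log f(n^2)=O(\log f(n)). \]
Examples are $n^{\log\log n}$, the functions $n^{(\log n)^\gamma}$ with $\gamma>0$, and the type $n^{\log n/(\log\log n)^2}$ occurring in \cite{ll}.

\begin{THM}
\label{types}
Let $\Delta$ have finite index in $\Gamma$, and let $f$ be admissible. Then $\Delta$ has normal subgroup growth of type $f$ if and only if $\Gamma$ does.
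\end{THM}

\noindent\textbf{Proof}.
Let $s_n$ and $s_n'$ be the two growth sequences, in either order. By Theorem~\ref{mainthm} there is an integer $c$ such that
\begin{equation}
\label{equiv}
s_n\leq(n\,s'_{n^c})^c,\qquad s'_n\leq(n\,s_{n^c})^c\qquad(n\geq 2).
\end{equation}
Since $f$ is admissible, there is a constant $\gamma>0$ with $f(n^c)\leq f(n)^\gamma$ for large $n$. Suppose that $s_n$ has type $f$, with constants $\alpha$ and $\beta$. Then $s_n'\leq f(n)^{c(1+\alpha\gamma)}$ for large $n$. Moreover, for infinitely many $n$,
\[ s'_{n^c}\geq f(n)^{\beta/c}/n\geq f(n)^{\beta/(2c)}\geq f(n^c)^{\beta/(2c\gamma)}. \]
Hence $s_n'$ has type $f$.
\hfill $\square$
\medskip

Finally, let $s_n^{\rm ch}(\Gamma)$ be the number of characteristic subgroups of index at most $n$ in $\Gamma$.

\begin{THM}
\label{char}
Let $\Gamma$ be a group with finite outer automorphism group. Then $s_n^{\rm ch}(\Gamma)$ is polynomially bounded if and only if $\sn_n(\Gamma)$ is. If one of these sequences has an admissible growth type $f$, then so does the other.
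\end{THM}

\noindent\textbf{Proof}.
Apply Lemma~\ref{down} with $L=\Gamma$, $G={\rm Aut}(\Gamma)$ and $H={\rm Inn}(\Gamma)$. Since also $s_n^{\rm ch}(\Gamma)\leq\sn_n(\Gamma)$, the two sequences satisfy (\ref{equiv}) for some $c$. This gives the first assertion, and the second follows as in the previous proof.
\hfill $\square$
\bigskip

\begin{center}
\bf Concluding remarks
\end{center}
Theorem~\ref{char} answers the question of Hanany and Lubotzky for all admissible growth types. It does not decide whether the two types agree when the growth is at most polynomial, because of the factor $n$ in (\ref{equiv}).

We have made no attempt to optimize the constants. The proof gives $c_1(m)=2^{O(m^5\log m)}$, and it would be interesting to know whether a polynomial in $m$ suffices. One may also ask for the least exponent which can replace $4$ in Lemma~\ref{core}. Vector spaces of large dimension show that it is at least $2$.

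\end{document}
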